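# A short proof of the Tucker–Zucker completeness theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tucker and Zucker compared two models of computation on metric partial algebras. Under effectivity and continuity hypotheses, they proved that a function is approximable by a while-program with arrays and countable choice if and only if it is computable on codes of Cauchy sequences. We give a short, self-contained proof of this theorem, and of its two halves under their original hypotheses. Soundness follows from the closure of recursively enumerable relations under union, composition, pairing and iteration. Adequacy is a single loop.

## 1. Introduction

### Previous work

The main result of Tucker and Zucker [TZ] is their Completeness Theorem (Theorem C). It combines their Soundness Theorem (Theorem A) and Adequacy Theorem (Theorem B). Section numbers and comparisons below refer to the arXiv text of [TZ].

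On the reals, Fu and Zucker [FZ] extended the equivalence to further models. Brattka [B], Brattka and Hertling [BH], and Park et al. [P] characterised the computable real functions by other languages, using Type-2 computability as the concrete model. These results do not cover arbitrary metric partial algebras. Tucker and Zucker's proof is the only proof of the general theorem that I know.

### What is new

The theorem is Tucker and Zucker's. Our contribution is a simpler proof, based on three observations.

1. **Soundness does not require an implementation of the language.** On the domain of the function, every run of an approximating program terminates with a good answer. So it suffices to *list* the outputs of terminating runs. We never select a path through a computation tree or track divergence.
2. **Adequacy does not require parallel search.** With a comparison that always terminates, candidates can be tested one after another.
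3. **Strictness needs no separate lemmas.** The first argument preserves it and the second produces it.

| Step | In [TZ] | Here |
|---|---|---|
| Programs on codes | §6.3: Gödel-numbered syntax; tracking functions for terms, atomic statements, First/Rest, steps, computation sequences, statements and procedures; invariants for both convergence and divergence; a lemma matching sequences with tree paths | One identity, preserved by four operations on relations |
| Passing to the limit | §7.2: a Cauchy estimate, then a limit estimate | A direct estimate of the distance to the limit |
| Adequacy | §8.3: a program for a pointwise modulus, then one for the approximation, with three countable searches | One sequential loop |
| Combining the halves | Lemmas 9.1.4–9.1.6, the last left as an exercise | Immediate |

The searches in [TZ, §8.3] are pseudo-code. Their guards contain procedure calls and a halting condition, whereas the grammar allows only terms in a guard. Our program has only terms in its guards.

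The tools are known. Reading programs as regular expressions over relations comes from dynamic logic [FL]. Identity (1) below is a relational form of the correctness condition for data representations [H]. The terminating comparison is the finite-precision test of [BH], expressed by choice as in [P, BPS]. From [TZ] we keep the ideas of diagonalising approximations and of evaluating the function at a nearby point of the dense set.

We use no lemma of [TZ]. We assume only elementary recursion theory [C]: closure properties of recursively enumerable (r.e.) sets, the s-m-n theorem, decidability of halting within $t$ steps, and the fact that while-programs over $(\mathbb N;0,\mathrm{succ},=)$ compute all recursive functions.

## 2. Definitions and statement

The definitions are those of [TZ].

### Algebras

An *N-standard metric algebra* $A$ has finitely many carriers $A_s$, each a metric space, and finitely many partial *basic operations*. It includes:

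- the booleans $\mathbb B=\{\mathsf{ff},\mathsf{tt}\}=\{0,1\}$ with their usual operations, and $(\mathbb N;0,\mathrm{succ},=,<)$, both with the discrete metric;
- the field $\mathbb R$, with a test $<$ that is undefined on equal arguments;
- the metrics $d$, and a conditional for each non-boolean sort.

Each sort has a default value, given by a closed term. A finite product $A^u$ of carriers has the maximum metric, and $B(a,r)$ denotes an open ball. The basic operations are continuous, though we do not use this.

### Programs

The terms and statements of WhileCC\* are as follows, where $b$ is a boolean term and $\mathtt z$ is a variable over $\mathbb N$:

$$t::=\mathtt x\mid G(t_1,\dots,t_m)\mid \mathsf{if}(b,t_1,t_2)\mid \mathsf{choose}\ \mathtt z:b,$$

$$S::=\mathsf{skip}\mid\mathsf{div}\mid \mathtt x:=t\mid S_1;S_2\mid \mathsf{if}\ b\ \mathsf{then}\ S_1\ \mathsf{else}\ S_2\mid \mathsf{while}\ b\ \mathsf{do}\ S.$$

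Assignments may be simultaneous. A *procedure* is a statement with input, output and auxiliary variables, the last two kinds initialised to default values. Auxiliary variables may hold finite arrays.

The symbol $G$ denotes a basic operation or an array operation. The array operations are the empty array, length, read, update and resize (with default values for missing entries), and entrywise equality where the sort has an equality test.

In a state $\sigma$, a term has a nonempty set of *outcomes*, each a value or $\uparrow$ (divergence).

- $G(t_1,\dots,t_m)$ applies $G$ to any outcomes of its arguments. It gives $\uparrow$ if one of them is $\uparrow$ or if $G$ is undefined there.
- A conditional evaluates its test and then the selected branch.
- $\mathsf{choose}\ \mathtt z:b$ has outcome $n$ iff $b$ has outcome $\mathsf{tt}$ in $\sigma\{\mathtt z/n\}$. It has outcome $\uparrow$ iff, for every $n$, $b$ has outcome $\mathsf{ff}$ or $\uparrow$ in $\sigma\{\mathtt z/n\}$.

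A *run* executes statements in the usual order, taking any outcome whenever it evaluates a term. It diverges if it is infinite or meets $\mathsf{div}$ or $\uparrow$. Runs are the paths of the computation tree in [TZ, §3.2].

For a procedure $P$, the set $P(x)$ consists of the outputs of the terminating runs on input $x$, together with $\uparrow$ if some run diverges. It is never empty.

A partial function $F:A^u\rightharpoonup A_s$ is **approximable** if some procedure $P$ satisfies

$$\uparrow\ \notin P(n,x)\subseteq B(F(x),2^{-n})\qquad(n\in\mathbb N,\ x\in\operatorname{dom}F).$$

It is **strictly approximable** if, in addition, $P(n,x)=\{\uparrow\}$ for all $n$ and all $x\notin\operatorname{dom}F$.

### Codes

Fix partial maps $\alpha=\alpha_s:\mathbb N\rightharpoonup A_s$. A *code* of $y\in A_s$ is a pair $\langle e,m\rangle$ of indices of total recursive functions such that the points $y_k=\alpha(\varphi_e(k))$ are defined, converge to $y$, and satisfy

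$$d(y_k,y_l)<2^{-n}\qquad(k,l\ge\varphi_m(n)).$$

We write $\bar\alpha(c)$ for the element with code $c$. On $\mathbb N$ and $\mathbb B$ we have $\alpha(k)=k$ and $\alpha(k)=\min(k,1)$ respectively, and each value serves as its own code, as in [TZ, Remark 7.1.2]. Both $\alpha$ and $\bar\alpha$ extend entrywise to tuples and arrays, using the standard numbering of finite sequences.

Codes and approximations can be converted into each other.

**(E1)** There is a partial recursive $\operatorname{ap}$ such that $d(\alpha(\operatorname{ap}(c,n)),\bar\alpha(c))\le2^{-n}$ for every code $c$ and every $n$. Take $\operatorname{ap}(\langle e,m\rangle,n)=\varphi_e(\varphi_m(n))$.

**(E2)** For each partial recursive $h$ there is a partial recursive $\bar h$ such that $\bar h(w)$ is a code of $y$ whenever $d(\alpha(h(w,n)),y)\le2^{-n}$ for all $n$. By s-m-n, pair an index of $h(w,\cdot)$ with an index of $n\mapsto n+2$.

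For $\mathbb N$ and $\mathbb B$, take instead $\operatorname{ap}(c,n)=c$ and $\bar h(w)=\alpha(h(w,1))$. Applying (E2) to $h(k,n)=k$, entrywise for tuples, we can compute from $k$ a code $\operatorname{con}(k)$ of $\alpha(k)$.

A partial recursive $f$ *tracks* $F$ if it sends every code of every $x\in\operatorname{dom}F$ to a code of $F(x)$. It tracks $F$ *strictly* if it is also undefined on codes of points outside $\operatorname{dom}F$. We call $F$ **(strictly) computable** if it has a (strict) tracker. This is (strict) $\bar\alpha$-computability in [TZ].

### The theorem

We name the hypotheses as follows.

**(Eff)** Every basic operation is strictly computable. In the words of [TZ], the elements with codes form a subalgebra and $\bar\alpha$ is strictly $\Sigma$-effective.

**(Den)** Each $\alpha_s$ is total, has dense range, and is WhileCC\*-computable: some procedure $Q_s$ has $Q_s(k)=\{\alpha_s(k)\}$ for all $k$.

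**(Cont)** $F$ is *effectively locally uniformly continuous*. That is, there are total recursive $\kappa,\lambda,L$ such that the balls $B_i=B(\alpha(\kappa(i)),2^{-\lambda(i)})$ cover $\operatorname{dom}F$, and

$$x,p\in B_i\cap\operatorname{dom}F,\quad d(x,p)<2^{-L(i,n)}\quad\Longrightarrow\quad d(F(x),F(p))<2^{-n}.$$

**(Cont⁺)** $F$ is *strongly* so: (Cont) holds with $\operatorname{dom}F=\bigcup_iB_i$.

> **Theorem.** Let $A$ be an N-standard metric algebra and let $F:A^u\rightharpoonup A_s$.
>
> **(A)** Assume (Eff). If $F$ is approximable, then it is computable.
>
> **(A′)** Assume (Eff). If $F$ is strictly approximable, then it is strictly computable.
>
> **(B)** Assume (Den), (Cont), and that $\operatorname{dom}F$ is open. If $F$ is strictly computable, then it is approximable.
>
> **(B′)** Assume (Den) and (Cont⁺). If $F$ is computable, then it is strictly approximable.
>
> **(C)** Assume (Eff), (Den) and (Cont⁺). Then approximability, strict approximability, computability and strict computability of $F$ are all equivalent.

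Parts (A), (B) and (C) are Theorems A, B and C of [TZ]. Parts (A′) and (B′) are small refinements that come from the same proofs. They give (C) at once:

$$\text{approximable}\overset{(A)}{\Longrightarrow}\text{computable}\overset{(B')}{\Longrightarrow}\text{strictly approximable}\overset{(A')}{\Longrightarrow}\text{strictly computable},$$

and each strict notion implies the plain one.

## 3. Soundness

Let $Y$ and $Z$ be finite products of carriers and array sorts. For a relation $R$, write $R(y)$ for the set of elements related to $y$, and $R[U]$ for the image of a set $U$.

Call $R\subseteq Y\times Z$ **listable** if there is an r.e. relation $R'\subseteq\mathbb N^2$ such that, for every code $c$ of an element of $Y$, the set $R'(c)$ consists of codes and

$$\bar\alpha[R'(c)]=R(\bar\alpha(c)).\tag{1}$$

Nothing is required when $c$ is not a code. A strictly computable function is listable, with the graph of a strict tracker as witness.

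**Lemma 1.** *If $R$ and $T$ are listable and their types match, then so are:*

- *the union $R\cup T$;*
- *the pairing $\langle R,T\rangle:y\mapsto R(y)\times T(y)$;*
- *the composite $R\cdot T$ (first $R$, then $T$);*
- *the iterate $R^*=\bigcup_{j\ge0}R^j$.*

*Proof.* Apply the same operation to the witnesses $R'$ and $T'$. The result is r.e. (for the iterate, enumerate finite chains), and it relates codes only to codes.

Identity (1) passes to unions and pairings because images commute with unions and products. For composites, since $R'(c)$ consists of codes,

$$\bar\alpha\big[T'[R'(c)]\big]=T\big[\bar\alpha[R'(c)]\big]=T\big[R(\bar\alpha(c))\big].$$

Hence (1) holds for every power $R^j$, and so for their union. ∎

**Lemma 2.** *Assume (Eff). For every procedure $P$, the relation $[\![P]\!]:x\mapsto P(x)\setminus\{\uparrow\}$ is listable.*

*Proof.* A state is a tuple of values for the finitely many variables occurring in $P$. The following relations are listable.

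- The basic operations, by (Eff). In particular, default values have codes.
- The identity $\mathrm{id}$, the maps $\mathrm{get}_{\mathtt x}:\sigma\mapsto\sigma(\mathtt x)$ and $\mathrm{set}_{\mathtt x}:(\sigma,a)\mapsto\sigma\{\mathtt x/a\}$, and the map $\mathrm{init}$ from inputs to initial states. These only copy entries or insert default values, and we do the same to codes.
- The array operations, performed likewise on arrays of codes. For equality, use the strict tracker of the equality test on entries.
- The empty relation, the relation $\mathrm{any}$ that relates each state to every natural number, and, for $v\in\mathbb B$, the map $\mathrm{keep}_v:(\sigma,w)\mapsto\sigma$, defined only when $w=v$. Here we use that naturals and booleans are their own codes.

For a term $t$, let $[\![t]\!]$ relate a state to the outcomes of $t$ other than $\uparrow$. For a tuple of terms, take the pairing. For a statement $S$, let $[\![S]\!]$ relate a state to the final states of terminating runs. Put

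$$b^v=\langle\mathrm{id},[\![b]\!]\rangle\cdot\mathrm{keep}_v .$$

This is the identity on those states in which $b$ has outcome $v$. Then

$$
\begin{aligned}
{}[\![\mathtt x]\!]&=\mathrm{get}_{\mathtt x},\\
[\![G(t_1,\dots,t_m)]\!]&=\langle[\![t_1]\!],\dots,[\![t_m]\!]\rangle\cdot G,\\
[\![\mathsf{if}(b,t_1,t_2)]\!]&=b^{\mathsf{tt}}\cdot[\![t_1]\!]\ \cup\ b^{\mathsf{ff}}\cdot[\![t_2]\!],\\
[\![\mathsf{choose}\ \mathtt z:b]\!]&=\langle\mathrm{id},\mathrm{any}\rangle\cdot\mathrm{set}_{\mathtt z}\cdot b^{\mathsf{tt}}\cdot\mathrm{get}_{\mathtt z},\\
[\![\mathsf{skip}]\!]&=\mathrm{id},\qquad[\![\mathsf{div}]\!]=\varnothing,\\
[\![\mathtt x:=t]\!]&=\langle\mathrm{id},[\![t]\!]\rangle\cdot\mathrm{set}_{\mathtt x},\\
[\![S_1;S_2]\!]&=[\![S_1]\!]\cdot[\![S_2]\!],\\
[\![\mathsf{if}\ b\ \mathsf{then}\ S_1\ \mathsf{else}\ S_2]\!]&=b^{\mathsf{tt}}\cdot[\![S_1]\!]\ \cup\ b^{\mathsf{ff}}\cdot[\![S_2]\!],\\
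[\![\mathsf{while}\ b\ \mathsf{do}\ S]\!]&=(b^{\mathsf{tt}}\cdot[\![S]\!])^*\cdot b^{\mathsf{ff}}.
\end{aligned}
$$

The equations for terms restate the definitions. Those for statements split a terminating run into its consecutive parts. For example, a terminating run of a loop is precisely a finite sequence of rounds followed by an outcome $\mathsf{ff}$, where each round is an outcome $\mathsf{tt}$ followed by a terminating run of the body.

By Lemma 1 and structural induction, all these relations are listable. So is $[\![P]\!]=\mathrm{init}\cdot[\![S]\!]\cdot\mathrm{get}_{\mathtt y}$, where $S$ is the body of $P$ and $\mathtt y$ is its output. ∎

**Proof of (A) and (A′).** Let $P$ approximate $F$. Given $(n,c)$, enumerate the r.e. witness for $[\![P]\!]$ until a pair with first component $(n,c)$ appears. Let $q(n,c)$ be its second component. Then $q$ is partial recursive.

Suppose $c$ codes $x$. By (1), $q(n,c)$ is defined exactly when $P$ has a terminating run on $(n,x)$, and it then codes the output of such a run. Put

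$$h(c,n)=\operatorname{ap}(q(n+1,c),\,n+1).$$

If $x\in\operatorname{dom}F$, then $P(n+1,x)$ is a nonempty set of points within $2^{-n-1}$ of $F(x)$. So $h(c,n)$ is defined for every $n$, and by (E1),

$$d(\alpha(h(c,n)),F(x))\le2^{-n-1}+2^{-n-1}=2^{-n}.$$

By (E2), $\bar h$ tracks $F$. This proves (A).

If $P$ approximates $F$ strictly, then $q(0,c)$ is defined exactly when $x\in\operatorname{dom}F$. The restriction of $\bar h$ to the r.e. set $\{c:q(0,c)\text{ is defined}\}$ is then a strict tracker. This proves (A′). ∎

## 4. Adequacy

For reals $a,b$ and $\varepsilon>0$, let $a<_\varepsilon b$ abbreviate the boolean term

$$\big(\mathsf{choose}\ \mathtt z:\ 0<\mathsf{if}(\mathtt z=0,\ b-a,\ a-b+\varepsilon)\big)=0.$$

For each value of $\mathtt z$ the guard has a single outcome. For $\mathtt z=0$ it is $\mathsf{tt}$ iff $a<b$. For $\mathtt z\ne0$ it is $\mathsf{tt}$ iff $a>b-\varepsilon$. At least one of these inequalities holds. Therefore:

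**(S)** *The test $a<_\varepsilon b$ never diverges. It can return $\mathsf{tt}$ only if $a<b$, and it must return $\mathsf{tt}$ if $a\le b-\varepsilon$.*

For tuples, let $d(x,y)<_\varepsilon r$ mean the conjunction of the tests $d(x_j,y_j)<_\varepsilon r$. Since $d$ is the maximum metric, (S) still holds.

**Proof of (B) and (B′).** In both cases $\operatorname{dom}F$ is open. Let $f$ track $F$, strictly in case (B), and put

$$g(k,n)=\operatorname{ap}(f(\operatorname{con}(k)),\,n+1).$$

This function is partial recursive. For $p=\alpha(k)$, (E1) gives

$$p\in\operatorname{dom}F\ \Longrightarrow\ g(k,n)\text{ is defined and }d(\alpha(g(k,n)),F(p))\le2^{-n-1}.\tag{2}$$

We also have

$$p\in B_i\text{ and }g(k,n)\text{ is defined}\ \Longrightarrow\ p\in\operatorname{dom}F.\tag{3}$$

In case (B) this holds because $f$ is strict. In case (B′) it holds because $B_i\subseteq\operatorname{dom}F$.

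Fix a recursive enumeration of $\mathbb N^3$, and consider this procedure with input $(n,x)$ and output $y$:

```
j := 0;  done := false;
while not done do
    (i,k,t) := the j-th triple;   j := j+1;
    a := α(κ(i));   r := 2^(-λ(i));
    p := α(k);      δ := 2^(-L(i,n+1));   ε := 2^(-t);
    halts := "g(k,n) halts within t steps";
    done  := halts and d(x,a) <_ε r and d(p,a) <_ε r and d(x,p) <_ε δ
od;
y := α(g(k,n))
```

The right side of the last assignment to `done` is a term. The other assignments use only recursive functions on $\mathbb N$, repeated halving, and the procedures for $\alpha$ given by (Den). We insert their code as statements, with fresh variables. By (S), each pass through the loop terminates in every run. The final line terminates whenever it is reached, since `halts` is then true.

*If $x\in\operatorname{dom}F$, every run leaves the loop.* Take $i$ with $x\in B_i$, and let $a,r,\delta$ be the corresponding values in the program. The set $B_i\cap\operatorname{dom}F\cap B(x,\delta)$ is open and contains $x$. By density it contains some $p=\alpha(k)$. By (2), $g(k,n)$ is defined. For large enough $t$ it halts within $t$ steps, and

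$$d(x,a)\le r-2^{-t},\qquad d(p,a)\le r-2^{-t},\qquad d(x,p)\le\delta-2^{-t}.$$

By (S), every run leaves the loop at or before the triple $(i,k,t)$.

*If $x\in\operatorname{dom}F$, every output is accurate.* When a run leaves the loop, $g(k,n)$ is defined, and (S) gives $x,p\in B_i$ and $d(x,p)<2^{-L(i,n+1)}$. By (3), $p\in\operatorname{dom}F$. By (2) and (Cont),

$$d(y,F(x))\le d(y,F(p))+d(F(p),F(x))<2^{-n-1}+2^{-n-1}=2^{-n}.$$

Thus the procedure approximates $F$ in both cases. This proves (B).

In case (B′), a point $x\notin\operatorname{dom}F$ lies in no $B_i$. By (S), no run on $(n,x)$ leaves the loop, so the approximation is strict. This proves (B′) and completes the proof of the theorem. ∎

## 5. Two by-products

**Countable algebras.** Lemmas 1 and 2 use nothing about metrics or Cauchy sequences. They hold for any numbering in which naturals and booleans name themselves and the basic operations have strict trackers. If a procedure computes a partial function exactly, the search that defines $q$ is a strict tracker for that function. This is Theorem A₀ of [TZ].

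**Binary choice suffices.** Outside the subroutines for $\alpha$, the program of Section 4 uses no arrays, and its only nondeterminism is the two-way test $<_\varepsilon$. Under the hypotheses of (C), every approximable function therefore has a strict approximation of this restricted form.
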